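\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\Bott}{\mathfrak{B}}

\begin{document}

\title[Multiplicity for dynamically convex contact forms]{A short proof of the multiplicity theorem for dynamically convex contact forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abreu and Macarini bounded from below the number of contractible closed orbits of a dynamically convex Reeb flow on a prequantization. The bound is two in general, and the total Betti number of the base for non-degenerate flows. We prove both bounds by a short argument whose index theory consists of Bott's formula and Dirichlet's approximation theorem. The argument does not use their assumptions on the Euler characteristic and the odd homology of the base.
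\end{abstract}

\maketitle

\section{Introduction}

A convex hypersurface in $\R^{2n+2}$ has at least two closed characteristics, by a theorem of Ekeland and Hofer \cite{EH}. If it is non-degenerate it has at least $n+1$, by a theorem of Long and Zhu \cite{LZ}. Gutt and Kang \cite{GK} showed that the second result needs only a lower bound on the indices of the orbits. Abreu and Macarini \cite{AM} then extended both results to dynamically convex forms on prequantizations of symplectic manifolds $B^{2n}$ with minimal Chern number at least $n$. Their theorem has an Assertion A, which gives two orbits, and an Assertion B, which gives $\dim H_*(B;\Q)$ orbits in the non-degenerate case.

Their proof rests on the common index jump theorem and an iteration inequality from \cite{LZ}, together with a resonance relation. It also needs a sandwich argument to exclude orbits of zero mean index. Assertion A is finished by a study of splitting numbers, carried out separately for $n=1$, $n=2$ and $n>2$. The last orbit in Assertion B requires another analysis by cases.

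The index hypothesis in the non-degenerate case has since been weakened a great deal, by Ginzburg, G\"urel and Macarini \cite{GGM2} and then in \cite{DLLW,AM2,Liu,Xie}. These works combine stronger forms of the index jump theorem \cite{DLW,GG} with resonance relations and Morse inequalities in several degrees. They yield Assertion B when $B$ has no odd homology; otherwise their bounds involve $\chi(B)$ in place of the total Betti number. On the standard sphere, \c{C}ineli, Ginzburg and G\"urel \cite{CGG} obtain $n+1$ orbits without non-degeneracy, using persistence modules and the Smith inequality as well as index recurrence. We know of no other proof of Assertion A in the generality of \cite{AM}.

Our aim is to prove both assertions with much less. We write the index of an iterate as a linear term plus at most $n$ integer parts. Dynamical convexity makes the linear term non-negative. The mean index is then visibly positive, and the only index jump we need takes a few lines. A single alternating sum shows that some distinguished iterate reaches the top degree of every jump. Finally, we subtract a given jump from a much more accurate one and apply the same fact to the difference. In the non-degenerate case this produces the last orbit at once. If there is just one orbit it produces a strongly degenerate maximum, and one estimate, valid for all $n$, leads to a contradiction.

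Several of these ideas have earlier sources. Lemma \ref{lemma:formula} is a rewriting of the iteration formula \cite[Theorem 2.1]{LZ}. Lemma \ref{lemma:jump} is an elementary piece of the theorems in \cite{LZ,DLW,GG}, which also rest on simultaneous approximation. The use of two opposite jumps comes from Duan, Long and Wang \cite{DLW}; see also \cite{GGM2}. Lemma \ref{lemma:top} and its Euler characteristic count are a version of \cite[Lemma 5.1]{AM}, which draws on Wang \cite{Wa}. The plan of producing a strongly degenerate maximum and then looking two degrees below it is also from \cite{AM}. Our contribution is to combine these ideas so that the other steps listed above become unnecessary. All three lemmas are proved here.

\vskip .2cm
\noindent {\bf Organization of the paper.} Section \ref{sec:results} contains the statement, and Section \ref{sec:background} lists the facts that we take from the literature. Index jumps are constructed in Section \ref{sec:jump}. The theorem is proved in Section \ref{sec:proof}.

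\section{Statement of the result}
\label{sec:results}

Let $(M^{2n+1},\xi)$ be a prequantization of a closed connected symplectic manifold $(B,\om)$, with $c_1(\xi)|_{\pi_2(M)}=0$ and $\om|_{\pi_2(B)}\neq0$. Let $c_B$ be the minimal Chern number of $B$, that is, the positive generator of $\langle c_1(TB),\pi_2(B)\rangle$. (For the case where this group is trivial, see Remark \ref{rmk:zero}.) The first contractible iterate of a fiber has Robbin--Salamon index $I=\pm2c_B$, according to whether $B$ is positive or negative monotone on $\pi_2(B)$.

We use rational coefficients and grade by the Conley--Zehnder index $\mu$. By \cite{Bo}, the cylindrical contact homology generated by the contractible orbits is
\begin{equation}
\label{eq:CH}
HC^0_*(\xi)\cong\bigoplus_{l\geq1}H_{*-lI+n}(B;\Q).
\end{equation}
Its lowest degree is $I-n$ if $I>0$, and its highest degree is $I+n$ if $I<0$. Let $\mu_-$ and $\mu_+$ be the lower and upper semicontinuous extensions of $\mu$. The convexity condition of \cite{AM} then reads as follows.

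\begin{definition}
A contact form $\alpha$ for $\xi$ is $0$-dynamically convex if its contractible closed orbits $\ga$ satisfy $\mu_-(\ga)\geq I-n$ when $I>0$, and $\mu_+(\ga)\leq I+n$ when $I<0$. For non-degenerate $\alpha$, the condition is imposed on good orbits only.
\end{definition}

A non-degenerate orbit is \emph{bad} if its index and that of the underlying embedded orbit have different parities, and \emph{good} otherwise.

\begin{theorem}
\label{thm:main}
Let $(M,\xi)$ be as above, with $c_B\geq n$, and let $\alpha$ be a $0$-dynamically convex contact form for $\xi$. The number of geometrically distinct contractible closed Reeb orbits of $\alpha$ is
\begin{itemize}
\item[(A)] at least two;
\item[(B)] at least $r_B:=\dim H_*(B;\Q)$, if $\alpha$ is non-degenerate.
\end{itemize}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.2]{AM}. There, (A) also assumes that $\chi(B)\neq0$, and (B) also assumes that $H_{\mathrm{odd}}(B;\Q)=0$ when $c_B=n$.
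\end{remark}

\begin{remark}
We work on the same foundations as \cite{AM}. Contact homology, with its usual transversality proviso, and the isomorphism \eqref{eq:CH} are taken as given. This includes \eqref{eq:CH} for $c_B=n$ and $H_{\mathrm{odd}}(B;\Q)\neq0$, a case used in Assertion A of \cite{AM} but left out of the computation of equivariant symplectic homology in \cite{GGM2}. The proof applies to any theory satisfying \eqref{eq:CH} and properties (H1)--(H4) below.
\end{remark}

\section{Background on index theory and contact homology}
\label{sec:background}

\subsection{The index of an iterate}

Let $\Ga$ be a path in $Sp(2n)$ from the identity to $P$, and put $\nu(\Ga)=\dim\ker(P-\mathrm{Id})$. Then
\[
\mu_+(\Ga)=\mu_-(\Ga)+\nu(\Ga)=-\mu_-(\Ga^{-1}).
\]
Bott's formula states that $\mu_-(\Ga^m)=\sum_{z^m=1}\Bott(z)$ for all $m\geq1$, where $\Bott\colon S^1\to\Z$ is locally constant off the spectrum of $P$. The jumps $S^\pm(z)=\lim_{t\to0^+}\Bott(ze^{\pm\sqrt{-1}t})-\Bott(z)$ satisfy
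\[
S^+(z)=S^-(\bar z),\qquad 0\leq S^-(z)\leq\dim_{\mathbb C}\ker(P-z\,\mathrm{Id}),\qquad \sum_{z\in S^1}S^-(z)\leq n.
\]
These facts can be found in \cite[Sections 6.1, 9.1 and 9.2]{Lon}.

\begin{lemma}
\label{lemma:formula}
There are integers $a,a'$ and numbers $\theta_1,\dots,\theta_p\in(0,1]$ and $\eta_1,\dots,\eta_{p'}\in[0,1)$, with $0\leq p,p'\leq n$, such that for all $m\geq1$
\begin{equation}
\label{eq:formula}
\mu_-(\Ga^m)=am+\sum_{h=1}^{p}\big(2\lceil m\theta_h\rceil-1\big),\qquad
\mu_+(\Ga^m)=a'm+\sum_{h=1}^{p'}\big(2\lfloor m\eta_h\rfloor+1\big).
\end{equation}
Each $e^{2\pi\sqrt{-1}\theta_h}$ is an eigenvalue of $P$, and at most $\nu(\Ga)$ of the $\eta_h$ vanish.
\end{lemma}

\begin{proof}
List each $\theta\in(0,1]$ with multiplicity $S^-(e^{2\pi\sqrt{-1}\theta})$ and put $a=\Bott(1)-p$. Then
\[
\Bott(e^{2\pi\sqrt{-1}t})=a+\sum_h\#\big((t+\Z)\cap(-\theta_h,\theta_h)\big),
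\]
since both sides are step functions with the same one-sided jumps and the same value at $t=0$. Summing over $t=0,\frac1m,\dots,\frac{m-1}m$ gives the first formula. For the second, apply the first to $\Ga^{-1}$, write its angles as $1-\eta_h$, and use $\lceil m(1-\eta)\rceil=m-\lfloor m\eta\rfloor$.
\end{proof}

The mean index $\Delta=\lim\mu_\pm(\Ga^m)/m$ is therefore $a+2\sum\theta_h=a'+2\sum\eta_h$, and
\begin{equation}
\label{eq:mean}
m\Delta-n\leq\mu_-(\Ga^m)\leq\mu_+(\Ga^m)\leq m\Delta+n.
\end{equation}
Equality on the right forces all the $m\eta_h$ to be integers. Since $\mu_-(\Ga)=a+p$ and $\mu_+(\Ga)=a'+p'$, we also have
\begin{equation}
\label{eq:positive}
\mu_-(\Ga)\geq n\quad\Longrightarrow\quad a\geq0,\quad a'\geq0,\quad\Delta>0.
\end{equation}
The indices of a contractible closed orbit are those of its linearized flow on $\xi$, trivialized over a capping disk.

\subsection{Local contact homology}

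An isolated closed orbit $\ga$ has a finite-dimensional local contact homology $HC_*(\ga)$, constructed in \cite{HM}. Let $\chi(\ga)$ be its Euler characteristic. We use four standard properties.

\begin{itemize}
\item[(H1)] $HC_*(\ga)$ is supported in $[\mu_-(\ga),\mu_+(\ga)]$. For non-degenerate $\ga$ it has dimension one if $\ga$ is good, and zero if $\ga$ is bad \cite{HM}.
\item[(H2)] If all iterates of $\ga$ are isolated, then $\dim HC_*(\ga^m)$ is bounded in $m$ \cite{HM}, and $\chi(\ga^m)$ is periodic in $m$ \cite{GGo}.
\item[(H3)] Suppose that there are finitely many geometrically distinct contractible orbits. Put $b_i=\dim HC_i^0(\xi)$ and $c_i=\sum_\ga\dim HC_i(\ga)$, where the sum is over all contractible orbits, iterates included. If every $c_i$ is finite, there are integers $\rho_i\geq0$ with
\[
c_i=b_i+\rho_i+\rho_{i-1}.
\]
These are the Morse relations of the action filtration; see \cite{HM}. The number $\rho_i$ is the total rank of the connecting maps from degree $i+1$ to degree $i$.
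\item[(H4)] If $\Delta(\ga)\in2\Z$ and $HC_*(\ga)$ is non-zero in degree $\Delta(\ga)+n$, or in degree $\Delta(\ga)-n$, then its total dimension is one \cite{GHHM,GGM1}. In the first case $\ga$ is called a strongly degenerate maximum (SDM).
\end{itemize}

Property (H4) is needed for Assertion A only. For non-degenerate forms, (H2) is elementary and (H3) is linear algebra in the chain complex.

\section{Index jumps}
\label{sec:jump}

Let $\ga_1,\dots,\ga_q$ be orbits with $\mu_-(\ga_j)\geq n$. Denote their mean indices by $\Delta_j>0$, and the angles in the first formula of \eqref{eq:formula} by $\theta_{jh}$. Fix positive integers $I$ and $L$, and write $\|x\|$ for the distance from $x$ to $\Z$.

An \emph{$\ep$-jump} is a tuple of positive integers $(d,k_1,\dots,k_q)$ such that, for all $j$ and $h$,
\[
I\mid d,\qquad L\mid k_j,\qquad|k_j\Delta_j-d|<\ep,\qquad\|k_j\theta_{jh}\|<\ep.
\]
We always take $\ep>0$ smaller than $1/(2n+1)$, than every $\Delta_j$, and than every $\theta_{jh}$.

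\begin{lemma}
\label{lemma:jump}
There are $\ep$-jumps with $d$ arbitrarily large. Every $\ep$-jump has the following properties.
\begin{itemize}
\item[(i)] $\mu_-(\ga_j^m)\geq d+n$ for $m>k_j$, and $\mu_-(\ga_j^m)\leq d-n$ for $m<k_j$.
\item[(ii)] Let $(D,K_1,\dots,K_q)$ be a $\delta$-jump with $\delta$ small enough and $D$ large enough. Then $(D-d,K_1-k_1,\dots,K_q-k_q)$ is an $\ep$-jump. If all iterates of $\ga_j$ are non-degenerate, then
\begin{equation}
\label{eq:reflect}
\mu(\ga_j^{k_j})+\mu(\ga_j^{K_j-k_j})=D.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
By Dirichlet's theorem, there are arbitrarily large multiples $d$ of $I$ for which all the numbers $d/(L\Delta_j)$ and $d\theta_{jh}/\Delta_j$ are as close to integers as we wish. Taking $k_j$ to be the multiple of $L$ nearest to $d/\Delta_j$ gives an $\ep$-jump.

Now take any $\ep$-jump and drop the subscript $j$. Let $N_h$ be the integer nearest to $k\theta_h$. The integers $d$ and $ak+2\sum N_h$ lie within $\ep$ and $2n\ep$ of $k\Delta$, respectively. Hence
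\begin{equation}
\label{eq:d}
d=ak+2\sum_hN_h.
\end{equation}
If $m>k$ then $m\theta_h>N_h$. As $a\geq0$, this gives
\[
\mu_-(\ga^m)\geq a(k+1)+\sum_h(2N_h+1)=d+\mu_-(\ga).
\]
If $m<k$ then $m\theta_h<N_h$, and in the same way $\mu_-(\ga^m)\leq d-\mu_-(\ga)$. This proves (i).

The first claim in (ii) holds because the inequalities defining an $\ep$-jump are strict. In the second claim the $\theta_h$ are irrational, so we may assume $\delta<\|k\theta_h\|$ for all $h$. Then $\lceil k\theta_h\rceil+\lceil(K-k)\theta_h\rceil-1$ is the integer nearest to $K\theta_h$. Thus \eqref{eq:reflect} follows from \eqref{eq:formula} and from \eqref{eq:d} for the $\delta$-jump.
\end{proof}

\section{Proof of the Main Theorem}
\label{sec:proof}

We may assume $I>0$. Otherwise, reverse the grading and invert the linearized flows, so that $\mu_\pm$ becomes $-\mu_\mp$. This preserves (H1)--(H4), with $\rho_{-i-1}$ in place of $\rho_i$. By Poincar\'e duality it replaces $I$ by $-I$ in \eqref{eq:CH}. Since $B=S^2$ when $n=1$, we have
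\begin{equation}
\label{eq:I}
I=2c_B\geq\max\{2n,4\}.
\end{equation}

We may also assume that there are finitely many geometrically distinct contractible orbits. Every contractible orbit is then isolated, and is an iterate of one of the geometrically distinct contractible orbits $\ga_1,\dots,\ga_q$. If $\alpha$ is non-degenerate we delete the bad orbits from this list; all their iterates are bad, so no $c_i$ is affected. Thus
\[
\mu_-(\ga_j)\geq I-n\geq n\quad\text{for all }j,
\]
and $\Delta_j>0$ by \eqref{eq:positive}. By \eqref{eq:mean}, (H1) and (H2), the sequence $c_i$ is bounded and vanishes for $i\ll0$. By (H3), the same is true of $\rho_i$.

Let $L$ be a common period of the sequences $\chi(\ga_j^m)$, and let $\hat\chi_j$ be their averages over a period. Fix $\ep$ as in Section \ref{sec:jump}, and so small that $\ep\sum_j|\hat\chi_j|/\Delta_j<1$.

\begin{lemma}
\label{lemma:top}
For every $\ep$-jump there is a $j$ with $HC_{d+n}(\ga_j^{k_j})\neq0$.
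\end{lemma}

\begin{proof}
Put $t=\sum_j\dim HC_{d+n}(\ga_j^{k_j})$. By \eqref{eq:mean}, $HC_*(\ga_j^m)$ lies in degrees $<d+n$ if $m<k_j$, and in degrees $\leq d+n$ if $m=k_j$. By Lemma \ref{lemma:jump}(i), it lies in degrees $\geq d+n$ if $m>k_j$. In \eqref{eq:CH}, the degrees $<d+n$ contain exactly the first $d/I$ copies of $H_*(B;\Q)$, minus the top class of the last copy. As $d$ is even, we obtain
\[
\sum_{i<d+n}(-1)^{i+n}c_i=(-1)^n\sum_jk_j\hat\chi_j-t,\qquad
\sum_{i<d+n}(-1)^{i+n}b_i=\frac dI\chi(B)-1.
\]
By (H3), the first sum minus the second telescopes to $-\rho_{d+n-1}$. Hence
\begin{equation}
\label{eq:count}
t-1-\rho_{d+n-1}=(-1)^n\sum_jk_j\hat\chi_j-\frac dI\chi(B).
\end{equation}
By the choice of $\ep$, the right side differs by less than $1$ from $\sigma d$, where
\[
\sigma=(-1)^n\sum_j\hat\chi_j/\Delta_j-\chi(B)/I.
\]
The left side is bounded independently of the jump, because $0\leq t\leq c_{d+n}$. Since $d$ can be arbitrarily large, $\sigma=0$. (This is the resonance relation of \cite{HM}.) So for every $\ep$-jump the integer \eqref{eq:count} has absolute value less than $1$, and $t=1+\rho_{d+n-1}\geq1$.
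\end{proof}

\subsection{Proof of Assertion A}

Lemma \ref{lemma:top} shows that $q\geq1$. Suppose that $q=1$, drop the subscript $j$, and fix an $\ep$-jump $(d,k)$ with $d\geq2I$. By Lemma \ref{lemma:top} and \eqref{eq:mean},
\begin{equation}
\label{eq:squeeze}
d+n\leq\mu_+(\ga^k)\leq k\Delta+n.
\end{equation}
The same inequalities hold for the jump $(D-d,K-k)$ of Lemma \ref{lemma:jump}(ii). Therefore
\[
0\leq k\Delta-d\leq K\Delta-D<\delta.
\]
As $\delta$ can be arbitrarily small, $k\Delta=d$. So $\ga^k$ is an SDM. Moreover, equality holds in \eqref{eq:squeeze}, so all the $k\eta_h$ are integers.

Since $B$ is symplectic, $b_{d+n-2}\geq\dim H_{2n-2}(B;\Q)>0$. Hence $HC_{d+n-2}(\ga^m)\neq0$ for some $m$. By Lemma \ref{lemma:jump}(i) and (H4), we have $m<k$. Let $s$ be the number of the $\eta_h$ that vanish. The others satisfy $\lfloor m\eta_h\rfloor\leq k\eta_h-1$. We also know that $a'\geq0$ and that $\mu_+(\ga)=\mu_-(\ga)+\nu(\ga)\geq I-n+s$. Thus \eqref{eq:formula} gives
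\begin{equation}
\label{eq:chain}
\begin{split}
d+n-2\leq\mu_+(\ga^m)&\leq a'(k-1)+\sum_{h=1}^{p'}(2k\eta_h-1)+2s\\
&=d-\mu_+(\ga)+2s\;\leq\;d+n-I+s.
\end{split}
\end{equation}
So $I\leq s+2\leq n+2$. This contradicts \eqref{eq:I}, unless $n=s=2$, $I=4$ and equality holds throughout \eqref{eq:chain}.

In that event $\mu_+(\ga)=4$ and $\eta_1=\eta_2=0$. Hence $\Delta=2$, $d=2k$, and $\mu_+(\ga^l)=2l+2$ for all $l$. It follows that $m=k-1$ and that $\ga^{k-1}$ is also an SDM. By (H1), (H4) and Lemma \ref{lemma:jump}(i), the only iterate that can contribute to $c_{d-2}$ is now $\ga^{k-2}$. It contributes at most $1$, again by (H4). But \eqref{eq:CH} gives
\[
b_{d-2}=\dim H_0(B;\Q)+\dim H_4(B;\Q)=2,
\]
which contradicts (H3). \qed

\subsection{Proof of Assertion B}

Fix an $\ep$-jump. We show that for each integer $i\in[-n,n]$ there are at least $\dim H_{n+i}(B;\Q)$ values of $j$ with $\mu(\ga_j^{k_j})=d+i$. Summing over $i$ then gives $q\geq r_B$.

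For $|i|<n$, Lemma \ref{lemma:jump}(i) shows that only the iterates $\ga_j^{k_j}$ can contribute to $c_{d+i}$. Each contributes at most $1$, and $c_{d+i}\geq b_{d+i}\geq\dim H_{n+i}(B;\Q)$. For $i=n$ the claim follows from Lemma \ref{lemma:top}. For $i=-n$, apply Lemma \ref{lemma:top} to the jump given by Lemma \ref{lemma:jump}(ii). We get a $j$ with $\mu(\ga_j^{K_j-k_j})=D-d+n$, and \eqref{eq:reflect} turns this into $\mu(\ga_j^{k_j})=d-n$. \qed

\begin{remark}
\label{rmk:zero}
The proof in \cite{AM} takes $c_B$ to be finite, as we did. One could also admit $c_1(TB)|_{\pi_2(B)}=0$, with $c_B=\infty$ and $I=0$ in \eqref{eq:CH}. The conclusions are then easy. We have $b_{\pm n}=\infty$, and hence $c_{\pm n}=\infty$. If there are finitely many geometrically distinct contractible orbits, \eqref{eq:mean} shows that each of the degrees $n$ and $-n$ receives a contribution from an orbit of zero mean index. This is impossible for non-degenerate orbits, which satisfy $|\mu-\Delta|<n$. It is also impossible if there is only one orbit. Indeed, both conditions in (H4) pass to iterates \cite{GHHM,GGM1}, so a common iterate would have local homology in both degrees, contrary to (H4).
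\end{remark}

\end{document}
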